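# Optimal Identification of Conserved Quantum Sectors via Short-Window Record Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conserved sector occupied by a quantum system can be inferred from repeated measurements of a probe. A recent classifier compresses the measurement record into its mean and pair correlations, with an unquantified loss of information. Here we prove that one number per sector, computed from a table of short outcome patterns, is asymptotically as good as the complete record. For records of length $L$, patterns of length $O(\ln L)$ give a classification infidelity within a factor $1+O(1/L)$ of the exponentially small optimum. Evaluation takes linear time, and the table is learned from polynomially many short labeled records, without a model of the dynamics. The result covers Ramsey measurements of arbitrary finite-dimensional irreducible sectors at generic phase, for all evolution times outside a discrete set. We also show that the logarithmic pattern length is necessary in general. Finally, we give a three-spin bath in which every classifier based on the mean and pair correlations is a random guess, while the new classifier has exponentially small infidelity.

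*Introduction.—* Repeated probe measurements gradually reveal which invariant sector a quantum system occupies. This is familiar from quantum nondemolition (QND) readout [1,2], and sector selection remains exponentially fast when the sectors have internal dynamics [3]. The optimal decision compares the likelihoods of the complete record [4]. Computing them requires the Kraus operators and the propagation of a conditional state in every sector, which is often impractical for a many-body bath.

Summary statistics avoid this requirement and have been studied for parameter estimation [5,6]. Zhu, Zhang, and Ma [7] recently used the vector $F_K$ of the outcome mean and the pair correlations up to lag $K$ to identify sectors at linear cost. They proved that it is sufficient for QND records and for symmetric first-order Markov records, and they tested it numerically on spin baths. They left open the classification limits and the information lost by compression.

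Several earlier results bear on this question. The optimal error exponent of the complete record is known under a decoupling condition [8,9]. Classifiers trained on empirical statistics have a long history for classical Markov and finite-state sources [10]. Markov approximations converge exponentially for the Rényi entropy rate of processes with strong uniform forgetting [11], and in relative entropy for quantum records obeying a purity condition [12]. However, classification errors come from exponentially rare records. Relative-entropy bounds control such records only when the memory length is proportional to $L$, and quantum trajectories need not forget their past uniformly.

In this Letter, we construct a record feature with one component per sector and prove that it attains the optimal infidelity of the complete record, including the prefactor. Like $F_K$, it is trained on labeled records and evaluated in linear time. It needs no Markov property, uniform forgetting, or purity condition. For a fixed window, the loss in the error exponent is exponentially small in the window length. Three examples establish the scope of the result, a strict separation from $F_K$, and the optimality of the window scaling.

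*Conserved sectors and repeated measurements.—* Let the Kraus operators $M_x=\bigoplus_qM_x^{(q)}$, with $x=\pm1$ and $\sum_xM_x^\dagger M_x=I$, preserve $N_s\ge2$ sectors of dimensions $d_q\le d$. As in the examples of Ref. [7], sector $q$ has prior $\mu_q>0$ and starts maximally mixed. A word $w=x_1\cdots x_n$ of length $|w|=n$ then has probability

$$P_q(w)=\frac1{d_q}\operatorname{Tr}\big[M_w^{(q)}M_w^{(q)\dagger}\big],\qquad M_w=M_{x_n}\cdots M_{x_1}.\tag{1}$$

We write $uv$ for concatenation and $\varnothing$ for the empty word. We assume two conditions.

**(A)** There is $m>0$ such that $P_q(wx)\ge mP_q(w)$ for all $q$, $w$, and $x$.

**(B)** There are $a>0$ and an integer $\ell\ge0$ with the following property. For any two sectors $q,r$ and any words $u,v$, some word $c$ with $|c|\le\ell$ satisfies $P(ucv)\ge aP(u)P(v)$ for both $P=P_q$ and $P=P_r$.

Condition (A) bounds the conditional probability of each outcome from below. Condition (B) is the joint decoupling condition of Refs. [8,9]. Example I shows that both hold generically for Ramsey measurements.

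The infidelity $\varepsilon(L)$ of a classifier is its probability of assigning a length-$L$ record $\boldsymbol x$ to a wrong sector. Its minimum over all classifiers is

$$\varepsilon^*(L)=1-\sum_{|\boldsymbol x|=L}\max_q\mu_qP_q(\boldsymbol x).\tag{2}$$

*Classifier via window features.—* Choose a block length $k$ and a smoothing parameter $0<\delta\le1$. For words $u,v$ of length at most $k$, define the table

$$t_q(u,v)=\frac{P_q(uv)}{P_q(u)}+\delta P_q(v).\tag{3}$$

The first term is a block version of the usual Markov approximation. The second limits the penalty for a transition that looks nearly forbidden when only $u$ is remembered.

The trained table $\hat t_q$ replaces each probability in Eq. (3) by its frequency among training records of length $2k$. We call it *accurate* if $|\ln(\hat t_q/t_q)|\le\delta$ for all entries and sectors. This holds with probability at least $1-p_{\rm f}$ when the number of independent training records per sector satisfies (Supplemental Material, Sec. II A)

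$$N_{\rm train}\ge48\,m^{-2k}\delta^{-2}\ln\big(4^{k+1}N_s/p_{\rm f}\big).\tag{4}$$

Cut a new record into $n=\lceil L/k\rceil$ blocks, $\boldsymbol x=b_1\cdots b_n$. All have length $k$, except possibly the last. With $b_0=\varnothing$, the feature vector and the classifier are

$$R_q(\boldsymbol x)=\sum_{j=1}^n\ln\hat t_q(b_{j-1},b_j),\qquad \widehat Q_R(\boldsymbol x)=\arg\max_q\,[\ln\mu_q+R_q(\boldsymbol x)].\tag{5}$$

Evaluation takes one pass through the record and $N_sn$ table lookups. No quantum state is propagated.

*Classification infidelity.—* Define the Chernoff exponents

$$\xi_{qr}=-\min_{0\le s\le1}\lim_{n\to\infty}\frac1n\ln\sum_{|w|=n}P_q(w)^{1-s}P_r(w)^s,\qquad \xi=\min_{q\ne r}\xi_{qr}.$$

Our main result, proved in the End Matter, is the following. *Under (A) and (B), there are constants $C,\alpha,\beta>0$, depending only on the Kraus operators and priors, such that for all $L\ge1$*

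$$C^{-1}L^{-2}e^{-L\xi}\le\varepsilon^*(L)\le Ce^{-L\xi}.\tag{6}$$

*Moreover, for all $L,k\ge1$, all $\delta\in[e^{-\beta k},1]$, and every accurate table, the classifier (5) has infidelity*

$$\varepsilon_R(L)\le\Big\{1+CL^2\big[\exp(CL\delta^\alpha)-1\big]\Big\}\,\varepsilon^*(L).\tag{7}$$

The exponent in Eq. (6) is that of Refs. [8,9]. The polynomial lower bound allows us to compare the infidelities themselves.

At fixed $k$, the choice $\delta=e^{-\beta k}$ gives

$$\liminf_{L\to\infty}\Big[-\frac1L\ln\varepsilon_R(L)\Big]\ge\xi-Ce^{-\alpha\beta k}.\tag{8}$$

If instead $\delta=L^{-4/\alpha}$ and $k=\lceil4\ln L/(\alpha\beta)\rceil$, then

$$\varepsilon_R(L)=[1+O(1/L)]\,\varepsilon^*(L).\tag{9}$$

Both the table size $O(N_s4^k)$ and the training size (4) are then polynomial in $L$. Thus no classifier, whether based on $F_K$, a neural network, or the exact model, can lower the infidelity by more than a vanishing fraction. When $\xi>0$, a target infidelity $\varepsilon$ requires only $\operatorname{polylog}(1/\varepsilon)$ training records.

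The proof has two main steps. First, some outcome words almost screen the future from the past, even when the conditional state does not purify. Such words are also common among the rare records that cause errors. Second, we inflate $e^{R_q}$ to an upper bound on $P_q$ for every record. The inflation is nearly the same for two competing sectors, and screening makes its total cost small.

*Example I: Interacting spin baths.—* A Ramsey interferometric measurement (RIM) with bath Hamiltonian $H_S$, probe coupling $B$, and evolution time $T$ has [7]

$$M_x=\tfrac12\big(U_+-xe^{i\phi}U_-\big),\qquad U_\pm=e^{-i(H_S\pm B)T}.\tag{10}$$

Call a sector irreducible if it has no nonzero proper subspace invariant under both $H_S$ and $B$. *If all sectors are irreducible and $\sin\phi\ne0$, then (A) and (B) hold for every $T$ outside a set without accumulation points* (Supplemental Material, Sec. I).

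A sector is irreducible if $B$ is nondegenerate in it and the matrix elements of $H_S$ connect all eigenstates of $B$. The spin-pair and five-spin Hamiltonians of Ref. [7] have this property. Equation (9) therefore settles their asymptotic classification problem at generic $T$. Reducible sectors and readout errors are treated in the Supplemental Material, Sec. II.

*Example II: Time-reversed sectors.—* The components of $F_K$ are $S_0=L^{-1}\sum_nx_n$ and $S_j=(L-j)^{-1}\sum_nx_nx_{n+j}$ for $1\le j\le K$. As is well known for time series, these statistics do not change when the record is read backward. This can erase a sector label completely. Consider three spins with

$$H_S=\frac{i\omega}{\sqrt3}(\mathcal C-\mathcal C^\dagger),\qquad B=\frac h2(\sigma_1^z-\sigma_2^z),\qquad\phi=\frac\pi2.\tag{11}$$

Here $\omega>0$ and $\mathcal C$ permutes the spins cyclically, so $H_S$ is a scalar-chirality interaction. Give equal priors to the sectors with one and two excitations.

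Their Kraus operators are transposes of each other, so $P_2(\boldsymbol x)=P_1(\boldsymbol x^{\rm rev})$. The entire distribution of $F_K$ is then the same in both sectors. *Every $F_K$ classifier has infidelity exactly $1/2$, for all $K<L$ and all $T$.*

In contrast, for each sufficiently small $h\ne0$ and all $T$ outside a discrete set, (A) and (B) hold and $\xi>0$ (Supplemental Material, Sec. III A). The classifier (5) then has exponentially small, asymptotically optimal infidelity.

*Example III: Minimal window length.—* The sectors of Example II differ in a third-order correlation, and a few such correlations were also tested numerically in Ref. [7]. However, adding correlations of a fixed range does not in general reach the optimum.

Define a *window-$2k$ classifier* as one that uses only the first and last $2k$ outcomes and the counts of words of length at most $2k$, resolved by starting position modulo $k$. This class includes the $F_K$ classifiers with $K<2k$, their extensions by correlations of any order within that range, and Eq. (5).

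Take equal priors, a one-dimensional sector with unbiased outcomes, and a qubit sector with

$$M_+=\frac{i\sqrt{15}}4V\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad M_-=V\begin{pmatrix}1/4&0\\0&1\end{pmatrix},\quad V=\frac15\begin{pmatrix}4&-3\\3&4\end{pmatrix}.\tag{12}$$

This is a RIM satisfying (A) and (B). *There are $c_0,L_0>0$ such that, whenever $L\ge L_0$ and $e^{c_0k}\le\sqrt L$, every window-$2k$ classifier obeys*

$$\varepsilon(L)\ge\tfrac12\exp\big(Le^{-c_0k}\big)\,\varepsilon^*(L)\tag{13}$$

(Supplemental Material, Sec. III B). A fixed window therefore loses at least $e^{-c_0k}$ in the exponent, and a bounded ratio $\varepsilon/\varepsilon^*$ requires $k=\Omega(\ln L)$. The window scalings in Eqs. (8) and (9) are optimal up to constants.

*Conclusion and outlook.—* A measurement record can be compressed to one number per sector with asymptotically no loss of classification accuracy. The compression takes linear time and is learned from short records. A logarithmic window is sufficient and, in general, necessary. The mean and pair correlations alone can lose all sector information.

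Our constants depend on the model and may be large, as may the degree of the polynomial training cost. We make no claim about performance at the particular record lengths and training sizes of Ref. [7]. Useful next steps are to bound these constants in terms of the number of bath spins and to treat sectors with finite lifetimes.

## End Matter

Here we prove Eqs. (6) and (7). We fix two sectors $q\ne r$, and $P$ stands for either of their record laws. Constants $C$ depend only on the Kraus operators and priors and may change from line to line. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

*Weights of ambiguous records.—* For $s\in[0,1]$, let $\Phi_s=P_q^{1-s}P_r^s$ and $Z_n(s)=\sum_{|w|=n}\Phi_s(w)$. We begin with subadditivity estimates of the kind used in Ref. [8]. Every conditional state is bounded by the identity, so

$$P(uv)\le dP(u)P(v).\tag{14}$$

Hölder's inequality gives $\sum_x\Phi_s(wx)\le\Phi_s(w)$. Hence $\sum_{|v|=n}\Phi_s(uv)$ is nonincreasing in $n$. Now sum the inequality $a\Phi_s(u)\Phi_s(v)\le\Phi_s(ucv)$ from (B) over $v$, grouping the terms by $|c|$. Together with Eq. (14), this gives

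$$G^{-1}\Phi_s(u)Z_n\le\sum_{|v|=n}\Phi_s(uv)\le d\,\Phi_s(u)Z_n,\qquad G=\frac{\ell+1}a\ge1.$$

Summing over $u$ yields $G^{-1}Z_jZ_n\le Z_{j+n}\le dZ_jZ_n$. By Fekete's lemma, $\tau(s)=\lim_nn^{-1}\ln Z_n(s)$ exists and

$$d^{-1}\le e^{-n\tau(s)}Z_n(s)\le G.\tag{15}$$

Let $\nu_{n,s}=\Phi_s/Z_n(s)$ be the normalized weight on words of length $n$. Write $\nu_{n,s}[u]$ for the probability of a prefix $u$ with $|u|\le n$. The preceding bounds imply, uniformly in $n$ and $s$,

$$\Gamma^{-1}\le\frac{\nu_{n,s}[u]}{e^{-|u|\tau(s)}\Phi_s(u)}\le\Gamma,\qquad\Gamma=d^2G^2.\tag{16}$$

By Eq. (15), $\tau$ is a uniform limit of continuous functions. It is nonpositive and vanishes at $0$ and $1$, so it has a minimizer in $(0,1)$. From now on $s$ denotes this minimizer, and we set

$$\alpha=\min(s,1-s),\qquad\Phi=\Phi_s,\qquad W(w)=e^{|w|\xi_{qr}}\Phi(w).$$

In particular, $\sum_{|w|=n}W(w)\le G$ for all $n$.

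*Optimal infidelity.—* The overlap $O_{qr}(L)=\sum_{|w|=L}\min[P_q(w),P_r(w)]$ is nonincreasing in $L$. Equation (2) gives

$$\mu_{\min}\max_{q\ne r}O_{qr}(L)\le\varepsilon^*(L)\le\sum_{q<r}O_{qr}(L).$$

Equation (6) thus follows from

$$C^{-1}L^{-2}e^{-L\xi_{qr}}\le O_{qr}(L)\le Ge^{-L\xi_{qr}}.\tag{17}$$

The upper bound holds because $\min(P_q,P_r)\le\Phi$.

For the lower bound, let $\lambda=\ln(P_r/P_q)$. By (A), appending one outcome changes $\lambda$ by at most $\Lambda=\ln(1/m)$. Since $Z_L(0)=Z_L(1)=1$, there is $t\in(0,1)$ with $Z_L'(t)=0$. Under $\nu_{L,t}$, the variable $\lambda$ then has mean zero and obeys $|\lambda|\le\Lambda L$. Each of the events $\lambda\ge-1$ and $\lambda\le1$ therefore has probability at least $1/(1+\Lambda L)$, and one of them has probability at least $1/2$.

Draw $w,w'$ independently from $\nu_{L,t}$. With probability at least $1/[2(1+\Lambda L)]$, we have $\lambda(w)\ge-1$ and $\lambda(w')\le1$. On this event, let $u_j$ be the length-$j$ prefix of $w$ and $v_j$ the length-$(L-j)$ prefix of $w'$. The sum $\lambda(u_j)+\lambda(v_j)$ is at most $1$ at $j=0$ and at least $-1$ at $j=L$. It moves in steps of at most $2\Lambda$, so its modulus is at most $1+\Lambda$ for some $j$.

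Let $\mathcal B_j$ be the set of pairs $(u,v)$ with $|u|=j$, $|v|=L-j$, and $|\lambda(u)+\lambda(v)|\le1+\Lambda$. A union bound, Eq. (16), and $-\tau(t)\le\xi_{qr}$ show that some $j$ satisfies

$$\frac1{2(1+\Lambda L)(L+1)}\le\Gamma^2e^{L\xi_{qr}}\sum_{\mathcal B_j}\Phi_t(u)\Phi_t(v).$$

For $(u,v)\in\mathcal B_j$, condition (B) gives

$$\Phi_t(u)\Phi_t(v)\le e^{1+\Lambda}\min_PP(u)P(v)\le a^{-1}e^{1+\Lambda}\min_PP(ucv).$$

At fixed $|c|$ the words $ucv$ are distinct. The sum over $\mathcal B_j$ is thus at most $a^{-1}e^{1+\Lambda}\sum_{i=0}^\ell O_{qr}(L+i)\le Ge^{1+\Lambda}O_{qr}(L)$. This proves Eq. (17).

*Screening words.—* We work in sector $q$ and omit its label on operators. Let $\mathcal V$ be the span of all effects $E_v=M_v^\dagger M_v$, with the Hilbert–Schmidt inner product. The map $\mathcal T_w(E)=M_w^\dagger EM_w$ preserves $\mathcal V$, and we regard it as an operator on $\mathcal V$ only. Then $\mathcal T_{uv}=\mathcal T_u\mathcal T_v$ and $\|\mathcal T_w\|\le dP_q(w)$. Define the memory of a word by

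$$\eta_q(w)=\frac{d\,\|\wedge^2\mathcal T_w\|}{P_q(w)^2}\le d^3.$$

Here $\|\wedge^2\mathcal T\|$ is the product of the two largest singular values, or zero if $\dim\mathcal V=1$. It is submultiplicative.

With $\rho_u=M_uM_u^\dagger/d_q$, we have $P_q(ubv)=\langle\rho_u,\mathcal T_bE_v\rangle$. Therefore

$$P_q(ubv)P_q(b)-P_q(ub)P_q(bv)=\big\langle\rho_u\wedge\rho_\varnothing,\,(\wedge^2\mathcal T_b)(E_v\wedge I)\big\rangle.$$

Since $\|\rho_u\|_2\le P_q(u)$, $\|E_v\|_2\le dP_q(v)$, and $\|\rho_\varnothing\|_2\|I\|_2=1$, all words $u,b,v$ satisfy

$$\Big|P_q(ubv)-\frac{P_q(ub)P_q(bv)}{P_q(b)}\Big|\le\eta_q(b)\,P_q(u)P_q(b)P_q(v).\tag{18}$$

We claim that

$$\inf_w\eta_q(w)=0.\tag{19}$$

We construct a dark subspace in the sense of Maassen and Kümmerer [13]. Let $\mathcal S$ be the closure of $\{M_w/\|M_w\|_2\}$, and let $n_0\ge1$ be the least rank in $\mathcal S$. The elements of rank $n_0$ form a compact set. Among them, choose $X$ minimizing $f(X)=\|\wedge^{n_0}X\|^{2/n_0}>0$. Let $\Pi$ project onto the range of $X$.

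If $M_vX\ne0$, its normalization lies in $\mathcal S$ and has rank $n_0$. For every $v$, minimality thus gives

$$f(X)\det(\Pi E_v\Pi)^{1/n_0}=f(M_vX)\ge f(X)\|M_vX\|_2^2,$$

where the determinant is taken on the range of $\Pi$. Summing over words of a fixed length, we find

$$\sum_v\det(\Pi E_v\Pi)^{1/n_0}\ge1=\sum_v\operatorname{Tr}(\Pi E_v\Pi)/n_0.$$

The arithmetic–geometric mean inequality must then be an equality in every term. Hence $\Pi E_v\Pi\propto\Pi$ for all $v$, and the map $E\mapsto X^\dagger EX$ has rank one on $\mathcal V$. This map is a limit of the maps $\mathcal T_w/[d_qP_q(w)]$, which proves Eq. (19).

*Decay of memory on ambiguous records.—* Let $\eta=\max(\eta_q,\eta_r)$. We show that, for some $\beta>0$,

$$\sum_{|b|=k}W(b)\,\eta(b)^\alpha\le Ce^{-3\beta k}.\tag{20}$$

Related estimates are known for typical trajectories under a purity condition [14], and for tilted products of strongly irreducible proximal matrices [15].

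Put $\Psi=W\eta_q^{\alpha/2}\le dW$ and $Y_k=\sum_{|b|=k}\Psi(b)\le dG$. Explicitly,

$$\Psi(w)=d^{\alpha/2}e^{|w|\xi_{qr}}\|\wedge^2\mathcal T_w\|^{\alpha/2}P_q(w)^{1-s-\alpha}P_r(w)^s.$$

All exponents are nonnegative, so $\Psi(uv)\le d\Psi(u)\Psi(v)$. The sequence $dY_k$ is therefore submultiplicative, and it decays exponentially if $Y_k\to0$.

Given $\epsilon>0$, use Eq. (19) to choose $w_*$ with $\Psi(w_*)\le\epsilon W(w_*)$. Call a word *marked* if it can be written as $ucw_*$ with $|c|\le\ell$ and $W(ucw_*)\ge aW(u)W(w_*)$. Since $W(uc)\le e^{\ell\xi_{qr}}W(u)$, a marked word satisfies

$$\Psi(ucw_*)\le d^2\epsilon\,W(uc)W(w_*)\le C\epsilon\,W(ucw_*),$$

with $C$ independent of $\epsilon$ and $w_*$.

Group the length-$k$ words that have a marked prefix by their shortest marked prefix $v$. These prefixes define disjoint events, so $\sum_vW(v)\le\Gamma$ by Eq. (16). The contribution of these words to $Y_k$ is at most $\sum_vd\Psi(v)Y_{k-|v|}\le C\epsilon$.

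By (B), every word has a marked extension by fewer than $n_*=\ell+|w_*|+1$ outcomes. If this extension fits within length $k$, Eq. (16) shows that its conditional $\nu_{k,s}$-probability is at least $p_*=aW(w_*)/\Gamma^2>0$. Words with no marked prefix thus contribute at most $dG(1-p_*)^{\lfloor k/n_*\rfloor}$ to $Y_k$.

It follows that $\limsup_kY_k\le C\epsilon$ for every $\epsilon$, so $Y_k\to0$. The same argument applies to sector $r$. Equation (20) follows because $\eta^\alpha\le C(\eta_q^{\alpha/2}+\eta_r^{\alpha/2})$.

*Upper bound on the likelihood.—* Estimating a matrix product from adjacent pairs of blocks is the idea of the avalanche principle [16]. We need a one-sided form valid for every record. For each of the two sectors, define

$$p_j=\frac{P(b_1\cdots b_j)}{\prod_{i=1}^jP(b_i)},\qquad\kappa_j=\frac{P(b_jb_{j+1})}{P(b_j)P(b_{j+1})},\qquad\eta_j=\eta(b_j).$$

Then $p_0=p_1=1$. Equation (14) gives $\kappa_j\le d$ and $p_j\le dp_{j-1}$, and Eq. (18) becomes

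$$|p_{j+1}-\kappa_jp_j|\le\eta_jp_{j-1},\qquad1\le j<n.\tag{21}$$

Set

$$\bar\kappa_j=e^\delta\Big(1+\frac{\eta_j}{\delta^2}\Big)\frac{\hat t(b_j,b_{j+1})}{P(b_{j+1})},\qquad\bar p_j=\prod_{i=1}^{j-1}\bar\kappa_i,\qquad\bar P(\boldsymbol x)=\bar p_n\prod_{j=1}^nP(b_j),$$

with $\bar p_0=\bar p_1=1$. The exact table satisfies $t(b_j,b_{j+1})/P(b_{j+1})=\kappa_j+\delta$. For an accurate table, therefore,

$$\kappa_j+\delta+\eta_j/\delta\le\bar\kappa_j\le\kappa_j+C(\delta+\eta_j/\delta^2).\tag{22}$$

In particular, $\bar p_{j-1}\le\bar p_j/\delta$. Induction with Eq. (21) gives $p_{j+1}\le(\kappa_j+\eta_j/\delta)\bar p_j\le\bar p_{j+1}$. Thus $P\le\bar P$ on every record.

We next bound the cost of this inflation. For a quantity $g$ defined in both sectors, write $\langle g\rangle=g_q^{1-s}g_r^s$, and let $\bar\Phi=\langle\bar P\rangle$. Equations (21) and (22) give

$$\bar\kappa_jp_j\le p_{j+1}+\zeta_jp_{j-1},\qquad\zeta_j=C(\delta+\eta_j/\delta^2).$$

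Using $p_{j+1}\le d^2p_{j-1}$ and the subadditivity of the powers $s$ and $1-s$, we obtain

$$\langle\bar\kappa_jp_j\rangle-\langle p_{j+1}\rangle\le d^2(\zeta_j^s+\zeta_j^{1-s}+\zeta_j)\langle p_{j-1}\rangle\le\chi(b_j)\langle p_{j-1}\rangle,$$

where $\chi(b)=C[\delta^\alpha+\eta(b)^\alpha/\delta^2]$. Multiply by $\prod_{i=j+1}^{n-1}\langle\bar\kappa_i\rangle$ and sum over $j$. The left side telescopes to $\langle\bar p_n\rangle-\langle p_n\rangle$. Multiplication by $\prod_i\Phi(b_i)$ then gives

$$\bar\Phi(\boldsymbol x)-\Phi(\boldsymbol x)\le\sum_{j=1}^{n-1}\Phi(b_1\cdots b_{j-1})\,\chi(b_j)\Phi(b_j)\,\bar\Phi(b_{j+1}\cdots b_n).\tag{23}$$

For $\delta\ge e^{-\beta k}$, Eq. (20) shows that $y=\sum_{|b|=k}\chi(b)W(b)\le C\delta^\alpha$. Consider words $w$ of $i$ blocks whose last block has length $|b_n|$. Let $\bar z_i$ be the sum of $e^{|w|\xi_{qr}}\bar\Phi(w)$ over these words, and let $z_i\le G$ be the sum of $W(w)$. Equation (23), applied to these words, gives

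$$\bar z_i-z_i\le Gy\sum_{j=1}^{i-1}\bar z_j.$$

By induction, $\bar z_i\le G(1+Gy)^{i-1}$ and $\bar z_i-z_i\le G[(1+Gy)^{i-1}-1]$. Hence

$$\sum_{|\boldsymbol x|=L}[\bar\Phi(\boldsymbol x)-\Phi(\boldsymbol x)]\le Ge^{-L\xi_{qr}}\big[\exp(CL\delta^\alpha)-1\big].\tag{24}$$

*Excess infidelity.—* By construction,

$$\bar P_q\,e^{-R_q}=\frac{P_q(b_1)}{\hat t_q(\varnothing,b_1)}\prod_{j=1}^{n-1}e^\delta\Big(1+\frac{\eta_j}{\delta^2}\Big).$$

The product is the same for $q$ and $r$, and the prefactors differ by at most a factor $e^{2\delta}$. Whenever $\widehat Q_R=r$, we thus have $\mu_q\bar P_q\le e^{2\delta}\mu_r\bar P_r$. Consequently, $\mu_qP_q\le e^{2\delta}\min(\mu_q\bar P_q,\mu_r\bar P_r)$.

The function $\alpha^{-1}g_q^{1-s}g_r^s-\min(g_q,g_r)$ is nondecreasing in each positive argument. Indeed, the derivative of its first term with respect to the smaller argument is at least one. Comparing its values at $g=\mu P$ and $g=e^{2\delta}\mu\bar P$ gives, whenever $\widehat Q_R=r$,

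$$\mu_qP_q\le\min(\mu_qP_q,\mu_rP_r)+\alpha^{-1}\big(e^{2\delta}\bar\Phi-\Phi\big).\tag{25}$$

Suppose the optimal rule selects $q$ and $\widehat Q_R$ selects $r$. The record then contributes $\mu_qP_q-\mu_rP_r$ to $\varepsilon_R-\varepsilon^*$, which is at most the last term of Eq. (25). That term is nonnegative on every record. By Eqs. (15) and (24), its sum over all records is at most

$$Ce^{-L\xi_{qr}}\big[\exp(CL\delta^\alpha)-1+\delta\big].$$

The term $\delta$ can be absorbed because $\delta\le\exp(L\delta^\alpha)-1$. Take the smallest $\alpha$ and $\beta$ over all sector pairs, sum over the pairs, and divide by the lower bound in Eq. (6). This proves Eq. (7).

# Supplemental Material

## I. Conserved sectors under Ramsey measurements

We prove the statement of Example I. The sectors are irreducible under $H_S$ and $B$, and $\sin\phi\ne0$.

### A. Outcome probabilities

Each $\det M_x^{(q)}$ is an entire function of $T$. It is nonzero at $T=0$, where $M_x=\gamma_xI$ with $\gamma_x=(1-xe^{i\phi})/2\ne0$. The Kraus operators are therefore invertible outside a discrete set of times. Condition (A) then holds with $m$ equal to their smallest squared singular value.

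### B. Connecting words

We use a compactness criterion familiar from the theory of matrix products [17]. For a pair $q,r$, consider the following property.

**(V)** For all nonzero vectors $y,y'\in\mathbb C^{d_q}$ and $z,z'\in\mathbb C^{d_r}$, some word $c$ satisfies $(y'^{\mathsf T}M_c^{(q)}y)(z'^{\mathsf T}M_c^{(r)}z)\ne0$.

If (V) holds, compactness of the unit spheres provides finitely many words and a number $a_0>0$ with the following property: for any four unit vectors, one of these words makes the squared modulus of the product at least $a_0$. Each factor has modulus at most one, so each has squared modulus at least $a_0$. Choose the vectors along the leading singular directions of $M_u$ and $M_v$. In both sectors this gives

$$\|M_vM_cM_u\|^2\ge a_0\|M_u\|^2\|M_v\|^2.$$

Since $\|M_w\|^2/d\le P(w)\le\|M_w\|^2$, condition (B) follows with $a=a_0/d$.

We first prove (V) for small $T>0$. The unital algebra generated by $M_\pm^{(q)}$ contains $U_\pm^{(q)}$. By the power series of the logarithm, it also contains the restrictions of $H_S\pm B$. It is thus irreducible, and there are words $c_1,c_2$ with $y'^{\mathsf T}M_{c_1}^{(q)}y\ne0$ and $z'^{\mathsf T}M_{c_2}^{(r)}z\ne0$.

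Write $M_x^{(q)}=\gamma_xe^{X_x}$ and $M_x^{(r)}=\gamma_xe^{Y_x}$ with $X_x,Y_x$ small. Let $\mathcal A$ be the algebra spanned by all $M_c^{(q)}\otimes M_c^{(r)}$. It contains $e^{X_x}\otimes e^{Y_x}$ and its logarithm $X_x\otimes I+I\otimes Y_x$. Hence it contains $e^{\theta X_x}\otimes e^{\theta Y_x}$ for every complex $\theta$. With $c_1c_2=x_1\cdots x_n$, define

$$f(\boldsymbol\theta)=y'^{\mathsf T}e^{\theta_nX_{x_n}}\cdots e^{\theta_1X_{x_1}}y,\qquad g(\boldsymbol\theta)=z'^{\mathsf T}e^{\theta_nY_{x_n}}\cdots e^{\theta_1Y_{x_1}}z.$$

The function $f$ is nonzero when $\theta_j=1$ on $c_1$ and $\theta_j=0$ on $c_2$. The function $g$ is nonzero for the opposite choice. Both are entire, so $fg\not\equiv0$. The functional $A\mapsto(y'\otimes z')^{\mathsf T}A(y\otimes z)$ therefore does not vanish on $\mathcal A$, which is (V).

To reach general $T$, we use the main theorem of elimination theory: projection along a projective variety maps algebraic sets to algebraic sets [18]. Failure of (V) is a system of polynomial equations, homogeneous in each of $y,y',z,z'$. The tuples $(M_\pm^{(q)},M_\pm^{(r)})$ violating (V) thus form an algebraic set. Some polynomial vanishes on this set but not at the tuple for a small $T>0$. Substituting Eq. (10) gives a nonzero entire function of $T$, whose zeros contain all exceptional times. There are finitely many sector pairs, so the proof is complete.

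### C. Positivity of the exponent

Under (V), each sector channel is irreducible, so its eigenvalue $1$ is simple. A RIM channel is also unital. The record laws are then stationary and ergodic (Ref. [8], Theorem 1.1).

If $P_q\ne P_r$, the frequency of a word with different probabilities gives events $D_L$ with $P_q(D_L)\to1$ and $P_r(D_L)\to0$. By the Cauchy–Schwarz inequality,

$$Z_L(1/2)\le\sqrt{P_r(D_L)}+\sqrt{1-P_q(D_L)}\to0.$$

Equation (15) then forces $\xi_{qr}>0$, in agreement with Ref. [3].

## II. Classification framework

### A. Training

Let $\hat P_q(w)$ be the fraction of training records in sector $q$ that begin with $w$. By (A), $P_q(w)\ge m^{2k}$ for $|w|\le2k$. The multiplicative Chernoff bound gives

$$\Pr\big[\,|\hat P_q(w)/P_q(w)-1|>\delta/4\,\big]\le2\exp(-N_{\rm train}m^{2k}\delta^2/48).$$

There are fewer than $2^{2k+1}N_s$ pairs $(q,w)$. Under Eq. (4), all of them satisfy $|\ln(\hat P_q/P_q)|\le\delta/2$ with probability at least $1-p_{\rm f}$. Both terms of Eq. (3) are then estimated within a factor $e^{\pm\delta}$, so the table is accurate.

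### B. Reducible sectors

Because $H_S$ and $B$ are Hermitian, every sector is an orthogonal sum of irreducible subsectors. Its maximally mixed state is a mixture of theirs. Suppose training records are labeled by subsector, and let $T$ be generic as in Example I. Apply Eq. (5) to the subsectors and report the sector that contains the winner.

Sum Eq. (25) over records and over subsectors $q,r$ lying in different sectors. With the parameters of Eq. (9), Eqs. (17) and (24) bound the infidelity by $C\sum O_{qr}(L)$, where the sum runs over these pairs. Any classifier has infidelity at least $\mu_{\min}O_{qr}(L)$ for each such pair. The rule is thus optimal up to a constant factor.

### C. Readout errors

Suppose each RIM outcome is flipped independently with probability $p\in(0,1/2)$. Assume also that each sector channel $\mathcal E_q$ is primitive, so that $\mathcal E_q^n(\rho)\to I/d_q$ for every state $\rho$. The observed outcome maps $\mathcal M_x$ are such that $\mathcal M_x-p\mathcal E_q$ is completely positive. Hence (A) holds with $m=p$. Condition (B) holds with $a=p^\ell/2$ once $\mathcal E_q^\ell(\rho)\ge I/(2d_q)$ for all $\rho$ and $q$.

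In the End Matter, take $\rho_u=\mathcal M_u(I/d_q)$, $E_v=\mathcal M_v^\dagger(I)$, and $\mathcal T_w=\mathcal M_w^\dagger|_{\mathcal V}$. All norm bounds are unchanged, and only Eq. (19) needs a new proof. The map $\mathcal M_+$ is primitive. By the Perron–Frobenius theorem for positive maps [19], its normalized powers converge to a rank-one map with positive definite left and right eigenvectors. Thus $\eta_q(+^n)\to0$, and Eqs. (6)–(9) hold for the noisy record.

## III. Examples

### A. Example II: Time-reversed sectors

Let $|j\rangle$ denote the state whose minority spin is at site $j$, with $\mathcal C|j\rangle=|j+1\rangle$ modulo 3. Use the momentum states $3^{-1/2}\sum_je^{2\pi ilj/3}|j\rangle$ with $l=-1,0,1$. In both sectors, $H_S=\omega\operatorname{diag}(-1,0,1)$. The couplings are

$$B^{(1)}_{ll'}=\frac{2ih}3\sin\frac{2\pi(l'-l)}3,\qquad B^{(2)}=-B^{(1)}=B^{(1)\mathsf T}.$$

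Thus $M_x^{(2)}=M_x^{(1)\mathsf T}$, and Eq. (1) gives $P_2(\boldsymbol x)=P_1(\boldsymbol x^{\rm rev})$. For $h\ne0$ both sectors are irreducible, since $H_S$ is nondegenerate and $B$ connects all its eigenstates.

It remains to show that $P_1\ne P_2$. Put $U=e^{-iH_ST}$ and $B_n=\int_{(n-1)T}^{nT}e^{iH_St}B^{(1)}e^{-iH_St}dt$. In sector 1, $U_\pm=U(1\mp iB_1)+O(h^2)$, so

$$\sum_xxM_x\rho M_x^\dagger=\frac i2\big(U_+\rho U_-^\dagger-U_-\rho U_+^\dagger\big)=U\{B_1,\rho\}U^\dagger+O(h^2).$$

The outcome-averaged channel is $U\rho U^\dagger+O(h^2)$. It follows that

$$\mathbb E_1[x_1x_2x_4]=\tfrac83\operatorname{Re}\operatorname{Tr}(B_1B_2B_4)+O(h^4).$$

With $\vartheta=\omega T$, the nonzero matrix elements are

$$(B_n)_{ll'}=B^{(1)}_{ll'}\,\frac{2\sin[(l-l')\vartheta/2]}{(l-l')\omega}\,e^{i(l-l')(n-1/2)\vartheta},\qquad l\ne l'.$$

The trace runs over the six permutations $(l,l',l'')$ of $(-1,0,1)$, with phases $e^{i\vartheta(-3l+l'+2l'')}$. The three cyclic permutations have coupling product $-ih^3/3^{3/2}$ and phases $e^{5i\vartheta}$, $e^{-i\vartheta}$, and $e^{-4i\vartheta}$. The other three terms are their complex conjugates. Therefore

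$$\mathbb E_1[x_1x_2x_4]=\frac{64}{9\sqrt3}\Big(\frac h\omega\Big)^3\sin^2\frac\vartheta2\,\sin\vartheta\,(\sin5\vartheta-\sin4\vartheta-\sin\vartheta)+O(h^4).$$

Sector 2 is obtained by $h\to-h$. At $\vartheta=\pi/4$, the two correlations thus differ for all sufficiently small $h\ne0$. For each such $h$, their difference is a nonzero entire function of $T$ and vanishes only on a discrete set. Section I now gives (A), (B), and $\xi>0$ outside a discrete set of times.

### B. Example III: Minimal window length

*Record probabilities.* Label the unbiased sector by $0$, with $M_+=i/\sqrt2$ and $M_-=1/\sqrt2$, and the qubit sector by $1$. In both sectors $M_-\pm M_+$ are unitary, so the measurement has the form (10).

In sector 1, the outcome $+$ resets the state to $V|0\rangle$. The matrix $M_-$ has trace $1$ and determinant $1/4$. The amplitude $\langle0|M_-^nV|0\rangle$ equals $4/5$ at $n=0$ and $-1/5$ at $n=1$, so it equals $\frac25(2-3n)2^{-n}$ in general. A plus is thus followed by exactly $n$ minuses and another plus with probability

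$$f_n=\tfrac3{20}(3n-2)^2\,4^{-n}.$$

Let $g_n=\sum_{i\ge n}f_i$. The record is stationary, so

$$P_1(-^{n_0}+\,-^{n_1}+\cdots+\,-^{n_j})=P_1(+)\,g_{n_0}f_{n_1}\cdots f_{n_{j-1}}g_{n_j},\qquad P_1(-^n)=P_1(+)\sum_{i\ge n}g_i.$$

Each of $f_n$, $g_n$, and $\sum_{i\ge n}g_i$ lies within constant factors of $(n+1)^24^{-n}$. Adding an outcome at either end of a word therefore multiplies its probability by at least a fixed $m>0$. This proves (A). Condition (B) holds with $c=+$, because $P(u{+}v)=P(u{+})P({+}v)/P(+)$ in both sectors.

*Records with equal counts.* Consider the two words

$$u=+\,(-)^{2k}+(-)^{4k}+,\qquad u'=+\,(-)^{3k}+(-)^{3k}+.$$

Replacing $u$ by $u'$ moves the middle plus by $k$ positions. Any window of length at most $2k$ that contains this plus lies inside the word and contains no other plus. The replacement therefore preserves all data available to a window-$2k$ classifier.

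Divide the record into $N=\lfloor L/(6k+3)\rfloor$ cells of length $6k+3$ and a remainder. Call a cell *active* if it equals $u$ or $u'$. Replacements in active cells partition the records into classes, and the classifier is constant on each class.

Replacing $u'$ by $u$ leaves $P_0$ unchanged and multiplies $P_1$ by

$$\varrho=\frac{f_{2k}f_{4k}}{f_{3k}^2}=\Big[1-\Big(\frac{3k}{9k-2}\Big)^2\Big]^2\in\Big[\big(\tfrac{40}{49}\big)^2,\big(\tfrac89\big)^2\Big].$$

Take $(q,r)=(0,1)$ in the End Matter and condition $\nu_{L,t}$ on a class. The active cells are then independent, and each equals $u$ with probability $\pi_t=\varrho^t/(1+\varrho^t)$. The values $t=0,1$ describe the two sectors. Since $0<s<1$, there is $\epsilon\in(0,1/4]$, independent of $k$, such that $|\pi_s-\pi_0|\ge2\epsilon$ and $|\pi_s-\pi_1|\ge2\epsilon$.

*Infidelity bound.* By (A) and Eq. (16), each cell is active with $\nu_{L,s}$-probability at least $p=\Gamma^{-2}m^{6k+3}$, conditional on all earlier cells. Call a record *typical* if it has at least $pN/2$ active cells and the fraction of $u$ among them is within $\epsilon$ of $\pi_s$.

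Put $A=\epsilon^2pN$. By the Chernoff and Hoeffding bounds, atypical records have $\nu_{L,s}$-probability at most $e^{-pN/8}+2e^{-A}\le3e^{-A}$. They contribute at most $3Ge^{-A}e^{-L\xi}$ to $O_{01}(L)$.

Choose $c_0$ such that $e^{-c_0k}\le\epsilon^2p/(12k+6)$ for all $k\ge1$. If $e^{c_0k}\le\sqrt L$, then $L\ge12k+6$, and so $A\ge Le^{-c_0k}\ge\sqrt L$. By Eq. (17), typical records then carry at least half of $O_{01}(L)$, provided $L$ exceeds a constant $L_0$.

Within any class $\mathcal K$, a typical record has a fraction of $u$ at least $\epsilon$ below $\pi_0$ and at least $\epsilon$ above $\pi_1$. The one-sided Hoeffding bound gives $P_q(\mathcal K\cap\text{typical})\le e^{-A}P_q(\mathcal K)$ for $q=0,1$. Hence every window-$2k$ classifier satisfies

$$\varepsilon(L)\ge\frac12\sum_{\mathcal K}\min_qP_q(\mathcal K)\ge\frac{e^A}2\sum_{\boldsymbol x\ \rm typical}\min_qP_q(\boldsymbol x)\ge\frac{e^A}4O_{01}(L)=\frac{e^A}2\,\varepsilon^*(L).$$

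This proves Eq. (13).
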